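\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rows}{\operatorname{rows}}
\newcommand{\cols}{\operatorname{cols}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\spr}{\operatorname{spread}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title[Full support]{Skew Schur functions and tensor products\\ with full support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schur expansion of a skew Schur function is supported on an interval in dominance order, and McNamara and van Willigenburg asked for which diagrams the whole interval occurs. We give a connectivity condition that every such diagram satisfies. While the question for arbitrary diagrams remains open, we answer it for those corresponding to tensor products of $\GL_n$-modules with sufficiently regular highest weights. We also show that, for all regular $\lambda$ and $\mu$, the product $V_\lambda\otimes V_\mu$ contains every $V_\nu$ with $\nu\le\lambda+\mu$ if and only if the numbers $\lambda_i+\mu_j$ vary by at most one along each antidiagonal. The case $\lambda=\mu=\rho$ is Kostant's conjecture in type $A$.
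\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Littlewood--Richardson coefficients describe the expansion of a skew Schur function into Schur functions, the decomposition of a tensor product of $\GL_n$-modules, and the intersections of Schubert varieties in a Grassmannian. Their nonvanishing also governs the eigenvalues of a sum of Hermitian matrices; see \cite{Ful} for a survey. In each of these settings, one would first like to know which terms occur.

For a skew diagram $A$, there is an easy necessary condition. If $s_\nu$ occurs in $s_A$, then
\begin{equation}\label{eq:interval}
\rows(A)\le\nu\le\cols(A)^t
\end{equation}
in dominance order, and both extremes occur. The complete condition is the exponentially long list of Horn inequalities. It is therefore natural to ask when \eqref{eq:interval} is already sufficient, in which case $A$ is said to have \emph{full support}. McNamara and van Willigenburg \cite[Question 5.1]{MvW} asked which skew diagrams have this property.

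The previous results on this question concern diagrams that are thin or have small multiplicities. It is shown in \cite[Theorem 4.1]{MvW} that a ribbon has full support if its row lengths differ by at most one and the same is true of its column lengths. Azenhas, Conflitti and Mamede \cite{ACM} settle the multiplicity-free case. Azenhas and Mamede \cite{AM} settle the case of monotone ribbons, and relate it to work of Gaetz, Hardt and Sridhar \cite{GHS} on equalities of supports.

There is also a well-known thick example, usually stated in different language. Kostant conjectured that $V_\rho\otimes V_\rho$ contains $V_\nu$ for every dominant $\nu\le2\rho$. In type $A$, this was proved by Berenstein and Zelevinsky \cite{BZ}. Chiriv\`\i, Kumar and Maffei \cite{CKM} proved it in all types up to a saturation factor, using the inequalities that define the tensor cone. In our terms, the type $A$ statement says that the strip between two parallel staircases has full support.

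Our approach is first to find conditions that all diagrams with full support satisfy, and then to restrict to a class for which we can give necessary and sufficient conditions. For the first step, we show in Theorem~\ref{th:connected} that a diagram with full support is connected or contains no $2$-by-$2$ block, and that this remains true as its rows and columns are trimmed. For the second, we consider diagrams with a column that meets every row. These correspond exactly to tensor products $V_\lambda\otimes V_\mu$ of $\GL_n$-modules.

Our main result is Theorem~\ref{th:main}. Suppose that $\lambda$ and $\mu$ each have distinct parts, and that consecutive parts of one of them differ by at least $5$. Then the support is full if and only if the entries of the matrix $(\lambda_i+\mu_j)$ vary by at most one along each antidiagonal, where the two ends of the longest antidiagonal are ignored. With no bound on the differences, Corollary~\ref{cor:kostant} determines all pairs of weights with distinct parts for which the analogue of Kostant's conjecture holds. For $V_\lambda\otimes V_\lambda^*$, the condition is that the consecutive differences of $\lambda$ form a balanced word, in the sense of the theory of Sturmian words \cite[Chapter 2]{Lot}.

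Like \cite{CKM}, we verify the inequalities of the tensor cone. The new difficulty is that in our cases these inequalities can fail at real points satisfying the dominance conditions, and hold only at the integer points; see Example~\ref{ex:double}. We therefore need a quantitative estimate. It comes from Lemma~\ref{lem:split}, which cuts a Horn inequality into two smaller ones with a definite amount to spare.

In Section~\ref{sec:prelim}, we recall what we need about diagrams, tensor products and the Horn inequalities. Section~\ref{sec:general} contains the results that apply to all diagrams. In Section~\ref{sec:fundamental}, we prove our main lemmas and deduce that, for weights close to arithmetic progressions, $O(n^3)$ explicit inequalities describe the support. We obtain the classification in Section~\ref{sec:main}, and say in Section~\ref{sec:conclusion} which cases of the question remain open.

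\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and diagrams}

Write $[n]=\{1,\ldots,n\}$ and $(u,v]=\{u+1,\ldots,v\}$. A \emph{weight} is a weakly decreasing sequence $\nu=(\nu_1,\ldots,\nu_n)$ of integers, and a \emph{partition} is a weight with nonnegative parts, considered up to trailing zeros. We set $\nu(X)=\sum_{i\in X}\nu_i$ and $|\nu|=\nu([n])$. The \emph{dominance order} is defined by $\nu\le\nu'$ if $|\nu|=|\nu'|$ and $\nu([x])\le\nu'([x])$ for all $x$. For $n\ge2$, let
\[
\gap(\nu)=\min_{1\le i<n}(\nu_i-\nu_{i+1}),
\]
and call $\nu$ \emph{regular} if $\gap(\nu)\ge1$.

For a finite sequence $D$ of integers, let $\spr(D)$ be the difference between its largest and smallest entries, and let $\low_k(D)$ be the sum of its $k$ smallest entries. We call $D$ \emph{equitable} if $\spr(D)\le1$. Among the weights of a given length and sum, exactly one is equitable, and it is the least in dominance order.

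Given partitions $\pi\subseteq\kappa$, the \emph{skew diagram} $A=\kappa/\pi$ consists of the boxes $(i,j)$ with $\pi_i<j\le\kappa_i$, with rows numbered from the top. We write $\rows(A)$ and $\cols(A)$ for the partitions formed by its row lengths and column lengths, and use $t$ for transposition. A diagram is \emph{connected} if its boxes are connected through their edges, and a \emph{ribbon} is a connected diagram with no $2$-by-$2$ block.

\subsection{Skew Schur functions and tensor products}

The Littlewood--Richardson rule \cite[Chapter 7, Appendix 1]{ECII} states that $s_{\kappa/\pi}=\sum_\nu c^\kappa_{\pi\nu}s_\nu$, where $c^\kappa_{\pi\nu}$ counts the \emph{LR-fillings} of $\kappa/\pi$ with content $\nu$. These are the semistandard fillings in which every initial segment of the reading word, taken from right to left and from top to bottom, has at least as many $i$'s as $(i+1)$'s for all $i$. The same number is the coefficient of $s_\kappa$ in $s_\pi s_\nu$, and it is unchanged if all three partitions are transposed. Let $\supp(A)$ be the set of $\nu$ for which $s_\nu$ occurs in $s_A$.

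\begin{proposition}[see {\cite{McN}}]\label{prop:extremes}
The partitions $\rows(A)$ and $\cols(A)^t$ belong to $\supp(A)$, and every $\nu\in\supp(A)$ satisfies \eqref{eq:interval}.
\end{proposition}

Now let $\lambda$ and $\mu$ be weights of length $n\ge2$. Let $V_\lambda$ be the irreducible $\GL_n(\mathbb C)$-module of highest weight $\lambda$, and let $\supp(\lambda,\mu)$ be the set of $\nu$ such that $V_\nu$ occurs in $V_\lambda\otimes V_\mu$. Every such $\nu$ satisfies $\nu\le\lambda+\mu$. For $0\le u<v\le n$, define
\[
D(u,v)=(\lambda_{u+1}+\mu_v,\ \lambda_{u+2}+\mu_{v-1},\ \ldots,\ \lambda_v+\mu_{u+1}).
\]
This is a centred segment of an antidiagonal of the matrix $(\lambda_i+\mu_j)$, and its entries sum to $(\lambda+\mu)((u,v])$. The complete antidiagonals are the sequences $D(0,v)$ and $D(u,n)$. We call $D(0,n)$ the \emph{main} antidiagonal and the other $D(u,v)$ \emph{proper segments}. Let $r(\lambda,\mu)$ be the weight obtained by sorting $D(0,n)$.

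The two settings are related as follows. For a diagram $A=\kappa/\pi$ with $n$ rows, put
\begin{equation}\label{eq:dictionary}
\lambda=\kappa,\qquad \mu=(-\pi_n,\ldots,-\pi_1).
\end{equation}
Then $V_\mu=V_\pi^*$, so $\supp(A)$ consists of the partitions in $\supp(\lambda,\mu)$. The antidiagonals are the sequences $(\kappa_{i+d}-\pi_i)_i$ for $|d|<n$, and $r(\lambda,\mu)=\rows(A)$.

If some column of $A$ meets every row, that is, if $\kappa_n>\pi_1$, then $\cols(A)^t=\lambda+\mu$ and every weight $\nu\le\lambda+\mu$ is a partition. Up to tensoring with powers of the determinant, every pair $(\lambda,\mu)$ arises in this way. Thus $r(\lambda,\mu)$ and $\lambda+\mu$ are the least and greatest elements of $\supp(\lambda,\mu)$.

\begin{definition}
A diagram $A$ has \emph{full support} if $\supp(A)$ contains every partition satisfying \eqref{eq:interval}. A pair $(\lambda,\mu)$ has \emph{full support} if $\supp(\lambda,\mu)$ contains every weight $\nu$ with $r(\lambda,\mu)\le\nu\le\lambda+\mu$.
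\end{definition}

The two notions agree when $A$ has a column meeting every row.

\subsection{The Horn inequalities}

For $I=\{i_1<\cdots<i_k\}\subseteq[n]$, let
\[
\tau(I)=(i_k-k,\ \ldots,\ i_2-2,\ i_1-1).
\]
This is a bijection from the $k$-subsets of $[n]$ to the partitions with at most $k$ parts, each at most $n-k$. Define
\[
h(I)=\min\left\{\lambda(J)+\mu(K)\ :\ J,K\subseteq[n],\ |J|=|K|=k,\ c^{\tau(I)}_{\tau(J)\tau(K)}>0\right\}.
\]
The set on the right is nonempty, since we can take $J=I$ and $K=[k]$. The following theorem is the one deep result that we use.

\begin{theorem}[Klyachko \cite{Kly}, Knutson and Tao \cite{KT}; see \cite{Ful}]\label{th:horn}
A weight $\nu$ belongs to $\supp(\lambda,\mu)$ if and only if $|\nu|=|\lambda|+|\mu|$ and $\nu(I)\le h(I)$ for all $I\subseteq[n]$.
\end{theorem}

\section{Diagrams with full support}\label{sec:general}

In this section, $A$ is an arbitrary skew diagram. For $k,l\ge0$, let $A_{k,l}$ be the skew diagram consisting of the boxes $(i,j)\in A$ for which $(i-k,j-l)\in A$. Thus $A_{1,0}$ is obtained by deleting the top box of each column, $A_{0,1}$ is obtained by deleting the leftmost box of each row, and $A_{k,l}$ results from performing these operations $k$ and $l$ times respectively.

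\begin{lemma}\label{lem:trim}
Suppose that $A$ has $w$ nonempty columns. A partition $\beta$ belongs to $\supp(A_{1,0})$ if and only if $(w,\beta_1,\beta_2,\ldots)$ belongs to $\supp(A)$.
\end{lemma}

\begin{proof}
An LR-filling of $A$ with $w$ copies of $1$ has a $1$ at the top of every column. Deleting these boxes and subtracting $1$ from the other entries gives an LR-filling of $A_{1,0}$. The reverse procedure also gives an LR-filling. Indeed, the added boxes form an initial segment of each row, and each $2$ lies directly below a $1$, which is read before it.
\end{proof}

\begin{theorem}\label{th:connected}
Suppose that $A$ has full support. Then, for all $k,l\ge0$, the diagram $A_{k,l}$ has full support, and it is either connected or contains no $2$-by-$2$ block.
\end{theorem}

\begin{proof}
Let $A$ have $w$ nonempty columns and $n$ nonempty rows, and put $\alpha=\rows(A_{1,0})$. By Lemma~\ref{lem:trim} and Proposition~\ref{prop:extremes},
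\begin{equation}\label{eq:walpha}
\rows(A)\le(w,\alpha)\le\cols(A)^t=(w,\cols(A_{1,0})^t).
\end{equation}
Hence, if $\alpha\le\beta\le\cols(A_{1,0})^t$, then $(w,\beta)$ is a partition satisfying \eqref{eq:interval}, and Lemma~\ref{lem:trim} gives $\beta\in\supp(A_{1,0})$. So $A_{1,0}$ has full support. Transposition reverses dominance order and therefore preserves the property of having full support. It follows that $A_{0,1}$, and by induction every $A_{k,l}$, has full support.

It remains to derive a contradiction when $A$ is disconnected and contains a $2$-by-$2$ block. In this case $\alpha_1\ge2$. The top row of each component of $A$ disappears in $A_{1,0}$, so $\alpha$ has at most $n-2$ nonzero parts. Let $i$ be the last index with $\alpha_i\ge2$. Obtain $\beta$ from $\alpha$ by decreasing $\alpha_i$ by one and appending a part equal to $1$, and let $\nu=(w,\beta)$.

The first $i$ partial sums of $\nu$ agree with those of $(w,\alpha)$. For $i<x\le n$, the parts of $\nu$ after position $x$ are at most $1$, and $\nu$ has at most $n$ nonzero parts. These parts therefore sum to at most $n-x$, whereas the corresponding parts of $\rows(A)$ sum to at least $n-x$. Together with \eqref{eq:walpha}, this shows that $\nu$ satisfies \eqref{eq:interval}. However, $\beta<\alpha$, so $\beta\notin\supp(A_{1,0})$ and hence $\nu\notin\supp(A)$.
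\end{proof}

A product of Schur functions is the skew Schur function of a disconnected diagram, so we have the following consequence. Recall that a \emph{hook} is a partition whose second part is at most $1$.

\begin{corollary}
If a disconnected diagram has full support, then each of its components is a ribbon. In particular, a product of two or more nonconstant Schur functions can have full support only if all of them are indexed by hooks.
\end{corollary}

Theorem~\ref{th:connected} also forces the rows to overlap very evenly.

\begin{corollary}\label{cor:overlaps}
Let $A=\kappa/\pi$ have full support, where $\kappa_1>\cdots>\kappa_n$, $\pi_1>\cdots>\pi_n$, and all $n$ rows are nonempty. Then, for each $1\le d<n$, the numbers $\max(0,\kappa_{i+d}-\pi_i)$ with $1\le i\le n-d$ form an equitable sequence.
\end{corollary}

\begin{proof}
We use induction on $d$. Put $o_d(i)=\kappa_{i+d}-\pi_i$ and $M=\max_i o_d(i)$. We may assume that $M\ge2$. Then every $o_{d-1}(i)$ is positive. For $d=1$ this is a hypothesis, and for $d>1$ it follows by induction because $\max_i o_{d-1}(i)>M$.

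Suppose that $l=\max(0,o_d(i))\le M-2$ for some $i$. Rows $i+d-1$ and $i+d$ of $A_{d-1,l}$ have lengths $o_{d-1}(i)-l$ and $o_{d-1}(i+1)-l$, which are positive, but they have no column in common. So $A_{d-1,l}$ is disconnected. Another pair of its consecutive rows shares $M-l\ge2$ columns, contradicting Theorem~\ref{th:connected}.
\end{proof}

\section{Fundamental inequalities}\label{sec:fundamental}

We now fix weights $\lambda$ and $\mu$ of length $n\ge2$, and write
\[
c=\lambda+\mu,\qquad g=\min(\gap(\lambda),\gap(\mu)),\qquad G=\max(\gap(\lambda),\gap(\mu)).
\]
We begin by isolating a small family of Horn inequalities.

\begin{lemma}\label{lem:basic}
If $\nu\in\supp(\lambda,\mu)$, then for all $0\le u<v\le n$ and $0<k<v-u$,
\begin{equation}\label{eq:basic}
\nu([u])+\nu((v-k,v])\ \le\ c([u])+\low_k D(u,v).
\end{equation}
\end{lemma}

\begin{proof}
Let $I=[u]\cup(v-k,v]$, so that $\tau(I)$ is a rectangle with $k$ rows and $v-u-k$ columns. For a rectangle $R$, the coefficient $c^R_{\alpha\beta}$ is nonzero exactly when $\beta$ is the complement of $\alpha$ in $R$, rotated by $180$ degrees. This holds for $\alpha=\tau(J)$ and $\beta=\tau(K)$ whenever
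\[
J=[u]\cup Y,\qquad K=[u]\cup\{u+v+1-y:y\in Y\},
\]
with $Y$ a $k$-subset of $(u,v]$. Choose $Y$ to select the $k$ smallest entries of $D(u,v)$, and apply Theorem~\ref{th:horn}.
\end{proof}

Our goal is to show that the other Horn inequalities are often redundant, and for this we need lower bounds on $h$. For $I\subseteq(u,v]$, let $h_{u,v}(I)$ denote the value of $h$ for the weights $(\lambda_{u+1},\ldots,\lambda_v)$ and $(\mu_{u+1},\ldots,\mu_v)$ at the set $\{i-u:i\in I\}$.

\begin{lemma}\label{lem:oneblock}
Let $I\subseteq(u,v]$ have $k$ elements, and let $b$ be the number of pairs $i<i'$ in $(u,v]$ with $i\in I$ and $i'\notin I$. Then
\[
h_{u,v}(I)\ge\low_k D(u,v)+Gb,
\]
with equality when $b=0$.
\end{lemma}

\begin{proof}
Truncating a weight does not decrease its gap, so we may take $(u,v)=(0,n)$. By symmetry, assume that $G=\gap(\lambda)$. If $b=0$, then $\tau(I)$ is the full $k$-by-$(n-k)$ rectangle. The pairs $(J,K)$ in the definition of $h(I)$ are then exactly those with $K=\{n+1-j:j\in J\}$, and so $h(I)=\low_k D(0,n)$.

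If $b>0$, choose $i\in I$ with $i+1\in[n]\setminus I$, and obtain $I'$ by replacing $i$ with $i+1$. This decreases $b$ by one and adds a box to $\tau(I)$. Let $(J,K)$ attain $h(I)$. By Pieri's rule, $s_{\tau(I')}$ occurs in $(s_1s_{\tau(J)})s_{\tau(K)}$. It therefore occurs in $s_\alpha s_{\tau(K)}$ for some $\alpha$ obtained by adding a box to $\tau(J)$. Since $\alpha\subseteq\tau(I')$, we have $\alpha=\tau(J')$, where $J'$ is obtained by increasing one element of $J$ by one. Hence
\[
h(I')\le\lambda(J')+\mu(K)\le h(I)-G,
\]
and the result follows by induction on $b$.
\end{proof}

The next lemma is the key to the argument.

\begin{lemma}\label{lem:split}
Let $0=j_0<j_1<\cdots<j_s=n$ and $I\subseteq[n]$. Suppose that the block $B_p=(j_{p-1},j_p]$ has $k_p$ elements in $I$ and $a_p$ elements outside $I$. Then
\[
h(I)\ \ge\ \sum_{p=1}^s h_{j_{p-1},j_p}(I\cap B_p)+g\sum_{p<q}a_pk_q.
\]
\end{lemma}

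\begin{proof}
By induction, it suffices to treat $s=2$. Write $j=j_1$, $a=a_1$ and $k=k_2$, and put
\[
\theta=\tau(I),\qquad \theta'=\tau(I\cap[j]),\qquad \theta''=\tau(\{i-j:i\in I,\ i>j\}).
\]
Then $\theta=(\theta''_1+a,\ldots,\theta''_k+a,\theta'_1,\theta'_2,\ldots)$, and the parts of $\theta'$ are at most $a$. In other words, $\theta'$ is obtained from $\theta$ by deleting its first $k$ rows, and $\theta''$ is obtained by deleting its first $a$ columns.

Let $(J,K)$ attain $h(I)$, put $\alpha=\tau(J)$ and $\beta=\tau(K)$, and take an LR-filling of $\theta/\alpha$ with content $\beta$. An entry $e$ of an LR-filling lies in row $e$ or lower, so all entries greater than $k$ lie below row $k$. Keep only these entries and subtract $k$ from each. The result is an LR-filling of a diagram $\theta'/\alpha'$ with content $\beta'$, where
\[
\alpha'\supseteq(\alpha_{k+1},\alpha_{k+2},\ldots),\qquad \beta'=(\beta_{k+1},\beta_{k+2},\ldots).
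\]
The same argument applied to the transposed partitions gives $\alpha''$ and $\beta''$ such that $c^{\theta''}_{\alpha''\beta''}>0$ and such that $\alpha''_i\ge\alpha_i-a$ and $\beta''_i\ge\beta_i-a$ for all $i$.

Since $\alpha',\beta'\subseteq\theta'$, these two partitions correspond to $k_1$-subsets $J',K'$ of $B_1$. Similarly, $\alpha''$ and $\beta''$ correspond, after a shift by $j$, to $k$-subsets $J'',K''$ of $B_2$. With $J^*=J'\cup J''$ and $K^*=K'\cup K''$, we have by definition
\begin{equation}\label{eq:star}
\lambda(J^*)+\mu(K^*)\ge h_{0,j}(I\cap B_1)+h_{j,n}(I\cap B_2).
\end{equation}
Now $\tau(J^*)=(\alpha''_1+a,\ldots,\alpha''_k+a,\alpha'_1,\alpha'_2,\ldots)$ contains $\alpha$, and likewise $\tau(K^*)$ contains $\beta$. Moreover,
\[
|\tau(J^*)|+|\tau(K^*)|=|\theta'|+|\theta''|+2ak=|\theta|+ak=|\alpha|+|\beta|+ak.
\]
So $J^*$ and $K^*$ are obtained from $J$ and $K$ by increasing their elements by a total of $ak$. Each unit of increase lowers $\lambda(J)+\mu(K)$ by at least $g$. Thus $h(I)\ge\lambda(J^*)+\mu(K^*)+gak$, and \eqref{eq:star} completes the proof.
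\end{proof}

We can now describe the support completely when the antidiagonals are nearly constant in comparison with the gaps.

\begin{theorem}\label{th:support}
Let $\sigma$ be a positive integer, and suppose that
\begin{enumerate}
\item every proper segment has spread at most $\sigma$, and $g\ge2\sigma-1$;
\item either $n\le3$, or the main antidiagonal has spread at most $G$.
\end{enumerate}
Then a weight $\nu$ belongs to $\supp(\lambda,\mu)$ if and only if $\nu\le\lambda+\mu$ and $\nu$ satisfies all the inequalities \eqref{eq:basic}.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:basic}. For sufficiency, fix $I\subseteq[n]$. By Theorem~\ref{th:horn}, we must show that $\nu(I)\le h(I)$.

Let $f(x)=|I\cap[x]|$ for integers $0\le x\le n$, let $\hat f$ be the least concave function on the real interval $[0,n]$ that majorizes $f$, and put $\psi=\hat f-f\ge0$. Let $0=j_0<\cdots<j_s=n$ be the endpoints of the maximal intervals on which $\hat f$ is linear. These are integers, and $\psi$ vanishes at them. With the notation of Lemma~\ref{lem:split}, the slope of $\hat f$ on the $p$th interval is $d_p=k_p/(a_p+k_p)$, and $d_1>\cdots>d_s$. Put
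\[
D_p=D(j_{p-1},j_p),\quad \Phi_p=\frac{a_pk_p}{a_p+k_p},\quad L=\sum_p\low_{k_p}D_p,\quad \Gamma=\sum_{p<q}a_pk_q.
\]

We first bound $\nu(I)$ from above. Summation by parts gives
\[
\nu(I)=\sum_p d_p\,\nu(B_p)-\sum_{x=1}^{n-1}(\nu_x-\nu_{x+1})\psi(x).
\]
Since $\nu\le c$ and the $d_p$ decrease, we have $\sum_p d_p\,\nu(B_p)\le\sum_p d_p\,c(B_p)$. Next, when $a_pk_p>0$, the difference $d_p\,c(B_p)-\low_{k_p}D_p$ equals $\Phi_p$ times the difference between the mean of the $a_p$ largest entries of $D_p$ and the mean of its $k_p$ smallest entries. When $a_pk_p=0$, it is zero. Therefore
\begin{equation}\label{eq:upper}
\nu(I)\le L+\sum_p\spr(D_p)\,\Phi_p-\sum_{x=1}^{n-1}(\nu_x-\nu_{x+1})\psi(x).
\end{equation}
On the other hand, let $b_p$ be the number of pairs $i<i'$ in $B_p$ with $i\in I$ and $i'\notin I$. Lemmas~\ref{lem:oneblock} and~\ref{lem:split} give
\begin{equation}\label{eq:lower}
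h(I)\ge L+G\sum_p b_p+g\Gamma.
\end{equation}
Call the block $B_p$ \emph{mixed} if $a_pk_p>0$. If no block is mixed, then $\nu(I)\le L\le h(I)$. Two cases remain.

\emph{Case 1: at least two blocks are mixed.} Every $D_p$ is then a proper segment. Let $B_q$ be the last mixed block, and let $a$ be the sum of the $a_p$ over the other mixed blocks. For a mixed block we have $\Phi_p<\min(a_p,k_p)$. Since $a,k_q\ge1$, it follows that
\[
\sum_p\Phi_p<a+k_q\le ak_q+1\le\Gamma+1,
\]
and also that $\Gamma\ge1$. By \eqref{eq:upper} and \eqref{eq:lower},
\[
\nu(I)-h(I)<\sigma(\Gamma+1)-(2\sigma-1)\Gamma=\sigma-(\sigma-1)\Gamma\le1.
\]
The left-hand side is an integer, so it is at most $0$.

\emph{Case 2: exactly one block $(u,v]$ is mixed.} We omit its index from $a$, $k$, $b$ and $\Phi$. Because the slopes decrease, $I$ contains $[u]$ and does not meet $(v,n]$. Hence $L=c([u])+\low_k D(u,v)$. With $I^0=[u]\cup(v-k,v]$, inequality \eqref{eq:basic} says that $\nu(I^0)\le L$. By \eqref{eq:lower}, it suffices to prove that
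\begin{equation}\label{eq:goal}
\nu(I)\le L+Gb.
\end{equation}
If $b=0$, then $I=I^0$ and we are done, so suppose that $b>0$. Since $f\le\hat f$, we have $u+1\notin I$ and $v\in I$, and so $v-u\ge4$. Hypotheses (1) and (2) now show that $\spr D(u,v)\le G$, whether or not this segment is proper.

For $u<x<v$, let $y_x$ be the number of elements of $I$ in $(u,x]$, and let $z_x$ be the number of elements of $(x,v]$ outside $I$. Then $x-u=y_x+a-z_x$, from which we obtain
\[
f(x)-|I^0\cap[x]|=\min(y_x,z_x),\qquad \psi(x)=\Phi-\frac{ay_x+kz_x}{a+k}.
\]
Passing from $I$ to $I^0$ takes $b$ unit increases of elements, each of which lowers $f$ by one at a single point. Thus $\sum_x\min(y_x,z_x)=b$.

Suppose first that $\nu_x-\nu_{x+1}\le G$ whenever $y_x,z_x\ge1$. Summation by parts gives
\[
\nu(I)=\nu(I^0)+\sum_{u<x<v}(\nu_x-\nu_{x+1})\min(y_x,z_x)\le L+Gb,
\]
as required. Otherwise, choose $x$ with $y_x,z_x\ge1$ and $\nu_x-\nu_{x+1}>G$. Then
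\[
\Phi-\psi(x)\le\max(y_x,z_x)\le y_xz_x\le b,
\]
and \eqref{eq:upper} gives $\nu(I)\le L+G\Phi-G\psi(x)\le L+Gb$. This proves \eqref{eq:goal}.
\end{proof}

\section{Pairs with full support}\label{sec:main}

We are now ready for the classification. Observe that all proper segments are equitable if and only if every antidiagonal other than the main one is equitable, and the main one becomes equitable when its two ends are removed.

\begin{theorem}\label{th:main}
Let $\lambda$ and $\mu$ be regular weights of length $n\ge2$.
\begin{enumerate}
\item If $(\lambda,\mu)$ has full support, then every proper segment is equitable.
\item Suppose that $\gap(\lambda)\ge5$, or $\gap(\mu)\ge5$, or the main antidiagonal is equitable. Then $(\lambda,\mu)$ has full support if and only if every proper segment is equitable.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $r=r(\lambda,\mu)$. To prove (1), suppose that the proper segment $D=D(u,v)$ is not equitable. Let $\eta$ agree with $c$ outside $(u,v]$ and list the entries of $D$ in weakly decreasing order on $(u,v]$. These entries lie between $c_v$ and $c_{u+1}$, so $\eta$ is a weight, and $\eta\le c$.

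For $u<x<v$, apply Lemma~\ref{lem:split} to $I=(x,n]$, using those of the blocks $(0,u]$, $(u,v]$ and $(v,n]$ that are nonempty. By the equality case of Lemma~\ref{lem:oneblock}, we get
\[
r((x,n])\ \ge\ \eta((x,n])+g\bigl(u(n-x)+(x-u)(n-v)\bigr).
\]
The last term is positive because $g\ge1$ and $(u,v)\ne(0,n)$. Hence $\eta([x])\ge r([x])+1$ for $u<x<v$. For all other $x$, we have $\eta([x])=c([x])\ge r([x])$.

Let $i$ be the last position in $(u,v]$ at which $\eta$ takes the value $\max D$, and let $i'$ be the first at which it takes the value $\min D$. Obtain $\nu$ from $\eta$ by decreasing $\eta_i$ by one and increasing $\eta_{i'}$ by one. Since $\eta_i-\eta_{i'}\ge2$, this is a weight. Only the partial sums with $i\le x<i'$ change, and each drops by one, so $r\le\nu\le c$. However, $\nu$ violates \eqref{eq:basic} with $k=v-i$. So the support is not full.

To prove (2), suppose that every proper segment is equitable. We check that Theorem~\ref{th:support} applies with $\sigma=1$. Only its second hypothesis is in question, and only when $n\ge4$ and $G\ge5$. Write $m_i=\lambda_i+\mu_{n+1-i}$ for the entries of the main antidiagonal. Then
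\begin{align*}
m_1+m_2&=(\lambda_1+\mu_{n-1})+(\lambda_2+\mu_n),\\
m_2+m_3&=(\lambda_2+\mu_{n-2})+(\lambda_3+\mu_{n-1}).
\end{align*}
The first terms on the right lie in $D(0,n-1)$ and the second terms lie in $D(1,n)$, so $|m_1-m_3|\le2$. In the same way, $|m_n-m_{n-2}|\le2$. Since $(m_2,\ldots,m_{n-1})=D(1,n-1)$ is equitable, the main antidiagonal has spread at most $5$, as needed.

It remains to show that every weight $\nu$ with $r\le\nu\le c$ satisfies \eqref{eq:basic}. For $(u,v)=(0,n)$, these inequalities say precisely that $r\le\nu$. For a proper segment, fix $k$ and let $e(t)$ be the sum of the $k$ smallest parts of the equitable weight of length $v-u$ and sum $t$. Then $0\le e(t+1)-e(t)\le1$, so $p+e(q-p)$ is a weakly increasing function of each of the integers $p$ and $q$. Since $(\nu_{u+1},\ldots,\nu_v)$ dominates the equitable weight with the same sum,
\begin{align*}
\nu([u])+\nu((v-k,v])&\le\nu([u])+e\bigl(\nu([v])-\nu([u])\bigr)\\
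&\le c([u])+e\bigl(c([v])-c([u])\bigr).
\end{align*}
As $D(u,v)$ is equitable, the last expression is $c([u])+\low_k D(u,v)$.
\end{proof}

We can now determine all regular pairs that behave like $(\rho,\rho)$.

\begin{corollary}\label{cor:kostant}
Let $\lambda$ and $\mu$ be regular. Then $V_\lambda\otimes V_\mu$ contains $V_\nu$ for every weight $\nu\le\lambda+\mu$ if and only if every antidiagonal of $(\lambda_i+\mu_j)$ is equitable.

In particular, $V_\lambda\otimes V_\lambda^*$ has this property if and only if the word
\[
(\lambda_1-\lambda_2,\ \lambda_2-\lambda_3,\ \ldots,\ \lambda_{n-1}-\lambda_n)
\]
is balanced, meaning that the sums of any two of its factors of equal length differ by at most one.
\end{corollary}

\begin{proof}
The least weight below $\lambda+\mu$ is the equitable one, while the least element of the support is $r(\lambda,\mu)$. So every $\nu\le\lambda+\mu$ occurs if and only if the main antidiagonal is equitable and the support is full. Now apply Theorem~\ref{th:main}(2). When $V_\mu=V_\lambda^*$, the antidiagonals are the sequences $(\lambda_{i+d}-\lambda_i)_i$, which gives the second statement.
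\end{proof}

\begin{example}
Let $\lambda=(6,5,4,2,0)$ and $\mu=(0,-2,-4,-5,-6)$, so that $V_\mu=V_\lambda^*$. The word $(1,1,2,2)$ is not balanced, and $D(0,3)=(2,3,4)$. The weight $\nu=(3,3,3,-3,-6)$ lies below $\lambda+\mu=(6,3,0,-3,-6)$, but it does not occur because \eqref{eq:basic} requires $\nu_3\le2$.
\end{example}

\begin{example}\label{ex:double}
Let $\lambda=(3,1,0)$ and $\mu=(0,-1,-3)$. By Corollary~\ref{cor:kostant}, every weight below $(3,0,-3)$ occurs. The real point $(3,-\tfrac32,-\tfrac32)$ also lies below $(3,0,-3)$, yet it violates the inequality $\nu_1+\nu_3\le1$ from \eqref{eq:basic}. Accordingly, $(2\lambda,2\mu)$ does not have full support. This is why the use of integrality in our proofs cannot be avoided.
\end{example}

Finally, we translate back to diagrams. The first part below places no restriction on the thickness of the diagram.

\begin{corollary}\label{cor:diagrams}
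Let $A=\kappa/\pi$, where $n\ge2$, $\kappa_1>\cdots>\kappa_n$ and $\pi_1>\cdots>\pi_n\ge0$.
\begin{enumerate}
\item If $(\kappa_{i+d}-\pi_i)_i$ is equitable for all $|d|<n$, then $A$ has full support.
\item Suppose that some column of $A$ meets every row, and that $\gap(\kappa)\ge5$ or $\gap(\pi)\ge5$. Then $A$ has full support if and only if $(\kappa_{i+d}-\pi_i)_i$ is equitable for all $0<|d|<n$ and the lengths of rows $2,\ldots,n-1$ differ by at most one.
\end{enumerate}
\end{corollary}

\begin{proof}
Define $\lambda$ and $\mu$ by \eqref{eq:dictionary}. A partition $\nu$ satisfying \eqref{eq:interval} has at most $n$ nonzero parts. It also satisfies $\nu\le\cols(A)^t\le\lambda+\mu$, since $\cols(A)^t\in\supp(\lambda,\mu)$. So (1) follows from Corollary~\ref{cor:kostant}. Part (2) is a restatement of Theorem~\ref{th:main}(2).
\end{proof}

\begin{example}
Take a real number $\omega\ge1$ and real numbers $p\ge q\ge\omega n$, and let $\kappa_i=\lfloor p-\omega i\rfloor$ and $\pi_i=\lfloor q-\omega i\rfloor$. For fixed $d$, the difference $\kappa_{i+d}-\pi_i$ is the floor or the ceiling of $p-q-\omega d$. Hence the strip $\kappa/\pi$ between two parallel lines has full support, whatever its thickness. For instance, $s_{(7,6,4,3)/(4,3,1)}$ contains $s_\nu$ for every $\nu$ with $(3,3,3,3)\le\nu\le(7,5)$.

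The rows of a thick diagram with full support need not be equitable. By Corollary~\ref{cor:diagrams}(2), the diagram $(32,26,21,16)/(15,11,5)$ has full support, and its rows have lengths $17,15,16,16$.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

\begin{remark}
We have not answered \cite[Question 5.1]{MvW} for every diagram, and three kinds of cases remain. The first consists of regular pairs in which both gaps are less than $5$ and the main antidiagonal is not equitable. For these, the condition of Theorem~\ref{th:main} is necessary, but we have not shown that it is sufficient. The second consists of pairs that are not regular. There the condition is no longer necessary, since $(\lambda,0)$ has full support for every $\lambda$. The third consists of diagrams in which no column meets every row. For these, we have the necessary conditions of Theorem~\ref{th:connected} and Corollary~\ref{cor:overlaps}, and the sufficient condition of Corollary~\ref{cor:diagrams}(1).
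\end{remark}

\begin{remark}
One direction of Corollary~\ref{cor:kostant} holds for all weights. If an antidiagonal $D(u,v)$ is not equitable, replace the parts of $\lambda+\mu$ in positions $(u,v]$ by the equitable weight with the same sum. The resulting weight lies below $\lambda+\mu$ and violates \eqref{eq:basic}. It would be interesting to know whether the converse also holds without regularity. Our proof does not apply, because the surplus in Lemma~\ref{lem:split} vanishes when $g=0$.
\end{remark}

\end{document}
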